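\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\F{\mathbb{F}}
\def\Sph{\mathbb{S}}
\def\U{\mathcal{U}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{Flags of subspaces and nilpotent K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adem, G\'omez, Lind and Tillmann showed that the spaces $B(q,G)$ filter
$BU$, $BSU$, $BO$, $BSO$ and $BSp$ by non-unital $E_\infty$-ring spaces.
We give a short proof. The ring spectra are written down by a formula, and
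their infinite loop spaces are found by pushing a poset of subspaces onto
its largest member. Segal's theorem on special $\Gamma$-spaces is the only
result from infinite loop space theory needed for these two steps. We also
clarify which products are available in the symplectic case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a topological group, and let
$F_j=\Gamma^1_j\supset\Gamma^2_j\supset\cdots$ be the lower central series
of the free group of rank $j$. The subspaces
$\Hom(F_j/\Gamma_j^q,G)\subset G^j$ form a simplicial subspace of the bar
construction of $G$. Its realization $B(q,G)$ was introduced by Adem, Cohen
and Torres Giese \cite{ACT}. Note that $B(1,G)$ is a point. Writing
$B(\infty,G)=BG$, we have a filtration
\begin{equation}\label{filtration}
B(2,G)\subset B(3,G)\subset\cdots\subset B(\infty,G).
\end{equation}

When $G$ is a stable classical group, $BG$ is an infinite loop space. Adem,
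G\'omez, Lind and Tillmann \cite[Thms.~1.1 and 4.1]{AGLT} showed that
\eqref{filtration} is then a filtration by non-unital $E_\infty$-ring
spaces, which by definition are the infinite loop spaces of non-unital
$E_\infty$-ring spectra. The purpose of this paper is to give a simpler
proof of their theorem, in the following form.

\begin{theorem}\label{main}
Let $G$ be $U$, $SU$, $O$, $SO$ or $Sp$. There is a sequence of connective
non-unital $E_\infty$-ring spectra
\[
b(2,G)\to b(3,G)\to\cdots\to b(\infty,G)
\]
whose sequence of infinite loop spaces is equivalent to
\eqref{filtration}, and $b(\infty,G)$ is the classical spectrum of $BG$.
For $G\neq Sp$ the multiplications are induced by tensor product, and
$b(\infty,G)$ has its classical ring structure.
\end{theorem}

The symplectic case needs a comment. In \cite{AGLT} it is treated like the
unitary case, but the tensor product of two quaternionic spaces is real. In
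fact no multiplication on $BSp$ is compatible with the one on $BU$
(Remark~\ref{noSp}). The content of the theorem for $Sp$ is therefore the
filtration by infinite loop spaces, and we give $b(q,Sp)$ the zero product.
We show in addition that tensor product makes $b(q,O)\times b(q,Sp)$ a
non-unital $E_\infty$-ring spectrum (Proposition~\ref{OSp}).

The proof in \cite{AGLT} builds bipermutative categories from diagrams
indexed by finite sets and injections, and applies the machine of Elmendorf
and Mandell \cite{EM}. The resulting space is identified using the group
completion theorem with local coefficients, the plus construction, and
Berrick's theorem on plus constructions of fibrations. The hypotheses of
these results are then checked for each family of groups. For $q=2$ and
$G=U$, Gritschacher \cite{Gr} gave another construction, based on Lawson's
deformation K-theory \cite{La}. It also relies on \cite{EM} and on the
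group completion theorem. Gritschacher and Hausmann \cite{GH} deloop
$B(2,U)$ and $B(2,O)$ directly by simultaneous diagonalization, which is
special to commuting matrices.

Our argument is as follows. Orthogonal families of subspaces
$V\subset\F^\infty$, each labelled by a point of $B(q,G(V))$, form a
$\Gamma$-space. Tensor product turns it into a commutative ring spectrum,
and $b(q,G)$ is the fiber of the map that forgets the labels. Replacing
subspaces by flags of subspaces does not change this fiber. But the flags
form the nerve of a poset, and by enlarging every subspace of $\F^n$ to
$\F^n$ one sees that this nerve is $B(q,G)$ if there are labels, and
contractible if there are none. This takes the place of the group
completion theorem, the plus construction and the case by case checks.

Several ingredients are borrowed. The $\Gamma$-space of orthogonal
subspaces is Segal's \cite{Se77}. Labels were added by Lawson \cite{La},
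and for $q=2$, $G=U$ our labelled $\Gamma$-space is the one in
\cite[\S2.2]{Gr}. Letting the ambient space vary with the level, so that
the product is strictly commutative, follows Schwede's model of $ku$
\cite[\S6.3]{Sch}. The idea of taking the fiber of an augmentation is from
\cite{AGLT}. Our flags are a version of Quillen's category
$\langle S,X\rangle$ \cite{Gra}; see \cite{Le} for its relation to
cofibers. They are a linear analogue of the homotopy colimit over
injections in \cite[Thm.~3.3]{AGLT}, which is traced there to Fiedorowicz
and Ogle. Homotopy colimits over linear isometries are studied in
\cite{Lind}. None of the results of these papers about $B(q,G)$, cofibers
or homotopy colimits is used below.

Section~\ref{construct} constructs the spectra and
Section~\ref{identify} identifies their infinite loop spaces. In
Section~\ref{classical} we recognize the last term of the filtration,
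complete the proof of Theorem~\ref{main}, and discuss symplectic products.

\section{Labelled subspaces and ring spectra}\label{construct}

\subsection{$\Gamma$-spaces and spectra}\label{conventions}
Spaces are compactly generated and weak Hausdorff, and equivalence means
weak equivalence. A $\Gamma$-space is a functor $A$ from finite based sets
to based simplicial sets with $A(*)=*$. When we define one by topological
spaces, we pass to singular complexes without changing notation. It is
\emph{special} if the projections $A(\{*,1,\dots,r\})\to A(S^0)^r$ are
equivalences. The associated connective spectrum $A(\Sph)$ has as $n$-th
space $A(S^n)$, the diagonal of $[j]\mapsto A(S^n_j)$, where $S^n$ is the
$n$-fold smash power of the simplicial circle.

\begin{theorem}[{Segal \cite{Se74}; see also \cite[\S4]{BF}}]\label{segal}
If $A$ is special, then $|A(S^n)|\to\Omega|A(S^{n+1})|$ is an equivalence
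for $n\geq1$. If moreover $A(S^0)$ is connected, it is also an equivalence
for $n=0$.
\end{theorem}

For special $A$ we may thus take $\Omega^\infty A(\Sph)=\Omega|A(S^1)|$,
and there is a natural map $|A(S^0)|\to\Omega^\infty A(\Sph)$.

Simplicial objects in simplicial sets, $\Gamma$-spaces or spectra are
realized by taking diagonals. Realization preserves finite products and
degreewise equivalences, and it computes the homotopy colimit over
$\Delta^{op}$. Hence the functor $A\mapsto A(\Sph)$ preserves finite
products, realizations and objectwise equivalences. A square of spectra is
homotopy cartesian if and only if it is homotopy cocartesian, so
realization preserves homotopy cartesian squares of spectra.

As in \cite{AGLT}, commutative symmetric ring spectra \cite{HSS} are our
models for $E_\infty$-ring spectra. All those below are $\Omega$-spectra in
positive levels, so their homotopy types can be read off from the
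underlying sequential spectra.

\subsection{Labels}\label{labels}
Fix $G$, and let $\F$ be the corresponding field $\R$, $\C$ or $\HH$. For
a finite dimensional inner product space $V$ over $\F$, let $G(V)$ be its
group of isometries if $G=O,U,Sp$, and the subgroup of determinant one if
$G=SO,SU$. For $1\leq q\leq\infty$, a \emph{label} on $V$ is a point of
\[
X_q(V)=B(q,G(V)).
\]
Isometric isomorphisms transport labels by conjugation.

The functor $B(q,-)$ preserves finite products, because $\Hom(\pi,-)$ and
geometric realization do. Direct sum and, for $\F\neq\HH$, tensor product
of isometries therefore induce maps
\begin{align*}
\oplus&\colon X_q(V)\times X_q(W)\to X_q(V\oplus W),\\
\otimes&\colon X_q(V)\times X_q(W)\to X_q(V\otimes W).
\end{align*}
They are associative, commutative and distributive under the canonical
isomorphisms of vector spaces, and their units are the base points of
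$X_q(0)$ and $X_q(\F)$. Indeed, each of these laws is obtained by applying
$B(q,-)$ to a commutative diagram of group homomorphisms.

If $V\subset V'$, a label $x$ on $V$ \emph{extends} to the label
$x\oplus *$ on $V'$. The space $B(q,G)$ is the colimit of the $X_q(\F^n)$
along these closed inclusions, and each of its compact subsets lies in a
finite stage. It is connected, being the realization of a simplicial space
with one vertex.

\subsection{The $\Gamma$-space of labelled subspaces}
Let $\U$ be an inner product space of finite or countable dimension, and
let $S=\{*,1,\dots,r\}$. Define $M_q(S;\U)$ to be the space of families
$(V_s,x_s)_{s\neq *}$, where the $V_s\subset\U$ are mutually orthogonal
finite dimensional subspaces and $x_s\in X_q(V_s)$. That is,
\begin{equation}\label{borel}
M_q(S;\U)=\coprod_{n_1,\dots,n_r}
L(\F^{n_1}\oplus\dots\oplus\F^{n_r},\U)\times_K\prod_{s}X_q(\F^{n_s}).
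\end{equation}
Here $K$ is the product of the full isometry groups of the $\F^{n_s}$, and
$L$ is the Stiefel space of isometric embeddings, with the colimit topology
if $\U$ is infinite dimensional. A based map $\alpha\colon S\to T$ acts by
\[
(V_s,x_s)_s\longmapsto
\Big(\bigoplus_{\alpha(s)=t}V_s,\ \bigoplus_{\alpha(s)=t}x_s\Big)_{t\neq *}.
\]
This makes $M_q(-;\U)$ a $\Gamma$-space.

\begin{lemma}\label{stiefel}
If $\U$ is infinite dimensional, then $M_q(-;\U)$ is special, and every
isometric embedding $\U\to\U'$ induces an equivalence
$M_q(-;\U)\to M_q(-;\U')$.
\end{lemma}

\begin{proof}
Let $P\to P'$ be a map of principal $K$-bundles with contractible total
spaces. By the five lemma, $P\times_KZ\to P'\times_KZ$ is an equivalence
for every $K$-space $Z$. Infinite Stiefel spaces are contractible, so this
applies to the maps
\[
L\Big(\bigoplus_s\F^{n_s},\U\Big)\to\prod_sL(\F^{n_s},\U)
\quad\text{and}\quad L(-,\U)\to L(-,\U').
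\qedhere
\]
\end{proof}

From now on $\U=\F^\infty$, and we write $M_q=M_q(-;\U)$. The
$\Gamma$-space $N=M_1$ consists of unlabelled subspaces. Forgetting labels
is a map $\varepsilon\colon M_q\to N$, which has a section given by the
base point labels. We define
\[
b(q,G)=\hofib\big(\varepsilon\colon M_q(\Sph)\to N(\Sph)\big).
\]

\subsection{The multiplication}\label{mult}
Let $\F\neq\HH$. Tensor product gives pairings
\begin{align*}
M_q(S;\U')\wedge M_q(T;\U'')&\to M_q(S\wedge T;\U'\otimes\U''),\\
(V_s,x_s)_s\wedge(W_t,y_t)_t&\mapsto(V_s\otimes W_t,\ x_s\otimes y_t)_{s\wedge t}.
\end{align*}
The subspaces on the right are mutually orthogonal, and naturality in $S$
and $T$ is the distributive law of \S\ref{labels}. Put
\[
R_{q,n}=M_q(S^n;\U^{\otimes n}),\qquad n\geq0,
\]
with $\Sigma_n$ permuting the factors of both $S^n$ and $\U^{\otimes n}$.
The pairings give $(\Sigma_m\times\Sigma_n)$-equivariant maps
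$R_{q,m}\wedge R_{q,n}\to R_{q,m+n}$, which are associative and commutative
by \S\ref{labels}. Fix a unit vector $e\in\U$. Let
$\iota_n\colon S^n\to R_{q,n}$ send a simplex $s\neq*$ to the family with
entry $(\F e^{\otimes n},*)$ at $s$ and zero elsewhere. The maps $\iota_n$
are equivariant and multiplicative, and $\iota_0$ is a unit. Thus
$R_q=\{R_{q,n}\}_n$ is a commutative symmetric ring spectrum, and
$\varepsilon\colon R_q\to R_1$ is a ring map.

\begin{proposition}\label{ring}
For $G\neq Sp$, the spectrum $b(q,G)$ is equivalent to the non-unital
commutative symmetric ring spectrum $\hofib(R_q\to R_1)$. This is natural
in $q$ and in the inclusions $SU\subset U$ and $SO\subset O$.
\end{proposition}

\begin{proof}
The structure maps of $R_q$ are given by multiplication with $\iota_1$.
Hence the embeddings $\U\to\U^{\otimes n}$,
$u\mapsto u\otimes e^{\otimes(n-1)}$, induce maps $M_q(S^n)\to R_{q,n}$ for
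$n\geq1$ that commute with the structure maps. They also commute with
$\varepsilon$, and they are equivalences by Lemma~\ref{stiefel}. So the two
homotopy fibers are equivalent.

A point of the homotopy fiber in level $n$ is a pair $(a,\gamma)$, where
$a\in|R_{q,n}|$ and $\gamma$ is a path in $|R_{1,n}|$ from the base point
to $\varepsilon(a)$. The formula
\[
(a,\gamma)(a',\gamma')=\big(aa',\ t\mapsto\gamma(t)\gamma'(t)\big)
\]
defines the required associative and commutative product. Every
construction involved is natural in the labels.
\end{proof}

\section{Identifying the infinite loop space}\label{identify}

In this section $G$ is any of the five groups and $1\leq q\leq\infty$.

\begin{theorem}\label{loop}
The spectrum $b(q,G)$ is connective, and there is a zigzag of equivalences
\[
\Omega^\infty b(q,G)\simeq B(q,G),
\]
natural in $q$ and in the inclusions $SU\subset U$ and $SO\subset O$.
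\end{theorem}

To prove this we replace subspaces by flags. For $p\geq0$, let
$Q_{q,p}(S;\U)$ be the space of families
\[
\big(V_s^0\subset V_s^1\subset\dots\subset V_s^p,\ x_s\big)_{s\neq*},
\qquad x_s\in X_q(V^0_s),
\]
in which the $V_s^p\subset\U$ are finite dimensional and mutually
orthogonal. Let $W^j_s$ be the orthogonal complement of $V_s^{j-1}$ in
$V_s^j$. A family of flags is the same as an orthogonal family of labelled
subspaces $V^0_s$ and unlabelled subspaces $W^1_s,\dots,W^p_s$, and we
topologize it as in \eqref{borel}. Direct sum makes
$Q_{q,p}=Q_{q,p}(-;\U)$ a $\Gamma$-space, with $Q_{q,0}=M_q$. The map
\begin{equation}\label{split}
Q_{q,p}\longrightarrow M_q\times N^p,\qquad
(V^0\subset\dots\subset V^p,x)\mapsto\big((V^0,x),W^1,\dots,W^p\big),
\end{equation}
merely drops some orthogonality conditions. It is therefore an equivalence,
by the proof of Lemma~\ref{stiefel}.

Deleting and repeating terms of the flags makes $Q_{q,\bullet}$ a
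simplicial $\Gamma$-space; when $V_s^0$ is deleted, its label is extended
to $V_s^1$. Let $Q_q$ be the realization. Each $Q_{q,p}$ is special by
\eqref{split}, so $Q_q$ is special.

\begin{lemma}\label{top}
Extending labels to $\F^\infty$ gives an equivalence
$Q_q(S^0)\to B(q,G)$.
\end{lemma}

\begin{proof}
First replace $\U$ by $\F^n$. The simplicial space
$Q_{q,\bullet}(S^0;\F^n)$ is the nerve of the topological poset
$\mathcal P$ of labelled subspaces of $\F^n$, in which
$(V,x)\leq(V',x')$ if $V\subset V'$ and $x'$ is the extension of $x$. Give
$X_q(\F^n)$ the trivial order, and consider the continuous order preserving
maps
\begin{align*}
\lambda&\colon\mathcal P\to X_q(\F^n), & \lambda(V,x)&=x\oplus*,\\
\sigma&\colon X_q(\F^n)\to\mathcal P, & \sigma(x)&=(\F^n,x).
\end{align*}
We have $\lambda\sigma=\mathrm{id}$ and $\mathrm{id}\leq\sigma\lambda$. The
inequality gives a simplicial homotopy on nerves, which replaces a final
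segment of each flag by copies of $\F^n$. Hence $\lambda$ induces an
equivalence $Q_q(S^0;\F^n)\to X_q(\F^n)$.

The maps $\lambda$ are compatible as $n$ grows. On both sides the singular
complex for $\F^\infty$ is the union of those for $\F^n$, and a sequential
colimit of equivalences of simplicial sets is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loop}]
The inclusion of constant flags gives a commutative square
\begin{equation}\label{square}
\begin{CD}
M_q(\Sph)@>>>Q_q(\Sph)\\
@V\varepsilon VV @VV\varepsilon V\\
N(\Sph)@>>>Q_1(\Sph).
\end{CD}
\end{equation}
It is the realization of a square of simplicial spectra whose left column
is constant. By \eqref{split}, the square in simplicial degree $p$ is
equivalent to
\[
\begin{CD}
M_q(\Sph)@>(\mathrm{id},*)>>M_q(\Sph)\times N(\Sph)^p\\
@V\varepsilon VV @VV\varepsilon\times\mathrm{id}V\\
N(\Sph)@>(\mathrm{id},*)>>N(\Sph)\times N(\Sph)^p,
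\end{CD}
\]
which is homotopy cartesian. So \eqref{square} is homotopy cartesian, by
\S\ref{conventions}.

By Lemma~\ref{top} with $q=1$, the space $Q_1(S^0)$ is contractible. As
$Q_1$ is special, $Q_1(\Sph)$ is contractible. Therefore the composite
\[
b(q,G)\to M_q(\Sph)\to Q_q(\Sph)
\]
is an equivalence, and in particular $b(q,G)$ is connective. Finally,
$Q_q(S^0)\simeq B(q,G)$ is connected, so Theorem~\ref{segal} gives natural
equivalences
\[
\Omega^\infty b(q,G)\xrightarrow{\ \simeq\ }\Omega^\infty Q_q(\Sph)
\xleftarrow{\ \simeq\ }|Q_q(S^0)|\xrightarrow{\ \simeq\ }B(q,G).
\qedhere
\]
\end{proof}

The addition on $B(q,G)$ obtained in this way is the direct sum of labels.
We record what the equivalence does on homotopy groups. Since $\varepsilon$
has a section, $\pi_ib(q,G)$ is the kernel of $\varepsilon_*$ in
$\pi_iM_q(\Sph)$.

\begin{corollary}\label{pi}
For $i\geq1$, the map $X_q(\F^n)\to M_q(S^0)$, $x\mapsto(\F^n,x)$, induces
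a homomorphism $\pi_iX_q(\F^n)\to\pi_iM_q(\Sph)$ with image in
$\pi_ib(q,G)$. Under Theorem~\ref{loop} it is the homomorphism induced by
the inclusion $X_q(\F^n)\subset B(q,G)$.
\end{corollary}

\begin{proof}
The composite of this map with $\varepsilon$ is constant. Its composite
with $M_q(S^0)\to Q_q(S^0)\to B(q,G)$ is the inclusion.
\end{proof}

\section{The filtrations of the classical infinite loop spaces}\label{classical}

\subsection{The last term}
Let $G$ be $O$, $U$ or $Sp$. Then $k=N(\Sph)$ is Segal's model for $ko$,
$ku$ or $ksp$, and in the first two cases $R_1$ is this spectrum with its
tensor product multiplication. Dimension defines a map of $\Gamma$-spaces
$N(S)\to\widetilde\Z[S]$, and so a map $\dim\colon k\to H\Z$. For
$\F\neq\HH$ it gives a ring map $R_1\to H\Z$. The classical spectrum of
$BG$, with its non-unital ring structure if $\F\neq\HH$, is
\[
bg=\hofib(\dim\colon k\to H\Z).
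\]
What makes it a spectrum for $BG$ is the standard equivalence
$\Z\times BG\simeq\Omega^\infty k$ \cite{Se74,Se77}, which we use in the
following form.
\begin{itemize}
\item[$(*)$] Dimension is an isomorphism $\pi_0k\cong\Z$. For $i\geq1$ and
$n$ large, the inclusion of the Grassmannian $\Gr_n(\U)\subset N(S^0)$
induces an isomorphism $\pi_i\Gr_n(\U)\cong\pi_ik$.
\end{itemize}
The classical spectra of $BSU$ and $BSO$ are the $2$-connected cover of
$bu$ and the $1$-connected cover of $bo$. Each has the essentially unique
non-unital ring structure for which the covering map is a ring map.

\begin{proposition}\label{last}
For each of the five groups, $b(\infty,G)$ is equivalent to the classical
spectrum of $BG$. For $G\neq Sp$ this is an equivalence of non-unital
$E_\infty$-ring spectra.
\end{proposition}

\begin{proof}
First let $G$ be $O$, $U$ or $Sp$. For spaces $V,W$ of the same finite
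dimension, let $C(V,W)$ be the realization of $[j]\mapsto L(V,W)^{j+1}$,
where faces and degeneracies delete and repeat entries. Thus
$C(V,V)=EG(V)$. Let $D(S;\U)$ be the space of families
$(V_s,W_s,z_s)_{s\neq*}$, where $(V_s)$ and $(W_s)$ lie in $N(S;\U)$,
$\dim V_s=\dim W_s$, and $z_s\in C(V_s,W_s)$. It is topologized as in
\eqref{borel}, with two Stiefel factors.

Isometries can be summed and, for $\F\neq\HH$, tensored. So
Lemma~\ref{stiefel} and the construction of \S\ref{mult} apply to $D$, the
unit being $(\F e,\F e,\mathrm{id})$. Let $v,w\colon D\to N$ be the
projections to $(V_s)$ and $(W_s)$. Define $\beta\colon D\to M_\infty$ by
keeping $V_s$ and using the simplicial map
\[
C(V_s,W_s)\to BG(V_s),\qquad
(f_0,\dots,f_j)\mapsto(f_0^{-1}f_1,\dots,f_{j-1}^{-1}f_j).
\]
These three maps respect sums, tensor products and units, and they satisfy
$\varepsilon\beta=v$ and ${\dim}\circ v={\dim}\circ w$.

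The map $\beta$ is a map of bundles over $N(S;\U)$. Over $(V_s)$ it is the
projection
\[
L\Big(\bigoplus_sV_s,\U\Big)\times_{\prod G(V_s)}\prod_sEG(V_s)
\longrightarrow\prod_sBG(V_s),
\]
a bundle with contractible fiber. Hence $\beta$ is an equivalence, and we
obtain maps
\[
b(\infty,G)\xleftarrow[\simeq]{\ \beta\ }
\hofib\big(v\colon D(\Sph)\to k\big)\xrightarrow{\ w\ }bg.
\]
For $\F\neq\HH$ they are maps of non-unital rings in the models of
\S\ref{mult}.

It remains to see that the second map is an equivalence. Its source and
target have no homotopy in degrees $\leq0$. Let $i\geq1$, take $n$ large,
and let
\[
D_n=L(\F^n,\U)\times_{G(\F^n)}EG(\F^n)
\]
be the subspace of $D(S^0)$ on which $V=\F^n$. Both
$\beta\colon D_n\to BG(\F^n)$ and $w\colon D_n\to\Gr_n(\U)$ are bundles
with contractible fibers. Since $\pi_iBG(\F^n)\cong\pi_iBG$,
Corollary~\ref{pi} shows that $\pi_iD_n$ maps isomorphically onto
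$\pi_i\hofib(v)\subset\pi_iD(\Sph)$. By $(*)$, the composite of this map
with $w_*$ is an isomorphism onto $\pi_ik=\pi_ibg$. So $w_*$ is an
isomorphism on $\pi_i\hofib(v)$.

Finally, $b(\infty,SU)\to b(\infty,U)$ and $b(\infty,SO)\to b(\infty,O)$
are ring maps between connective spectra. By Theorem~\ref{loop} they induce
$BSU\to BU$ and $BSO\to BO$ on infinite loop spaces, so they are the
required covers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inclusions of labels give maps
$b(2,G)\to b(3,G)\to\dots\to b(\infty,G)$. For $G\neq Sp$ they are maps of
non-unital $E_\infty$-ring spectra by Proposition~\ref{ring}. For $G=Sp$ we
use the zero product, which is strictly associative and commutative and is
preserved by every map. Theorem~\ref{loop} identifies the sequence of
infinite loop spaces with \eqref{filtration}, and Proposition~\ref{last}
identifies the last term.
\end{proof}

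\subsection{Tensor products in the symplectic case}

\begin{remark}\label{noSp}
There is no product on $bsp$ for which the forgetful map $bsp\to bu$ is
multiplicative, even on homotopy groups. By Bott periodicity,
$\pi_*bu=t\,\Z[t]$ with $t$ of degree $2$, and the forgetful map is onto
in degree $4$ and has image of index two in degree $8$. Its image thus
contains $t^2$ but not $t^4$.
\end{remark}

Tensor products are available once the real and quaternionic theories are
taken together.

\begin{proposition}\label{OSp}
Tensor product makes $b(q,O)\times b(q,Sp)$ a non-unital $E_\infty$-ring
spectrum, naturally in $2\leq q\leq\infty$. Hence the spaces
$B(q,O)\times B(q,Sp)$ filter $BO\times BSp$ by non-unital
$E_\infty$-ring spaces under tensor product.
\end{proposition}

\begin{proof}
Consider complex inner product spaces $V$ with a conjugate linear isometry
$J$ such that $J^4=1$. Let $V_\pm$ be the $\pm1$ eigenspaces of $J^2$. Then
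$V_+$ is the complexification of the real space $V^J$, and $V_-$ is
quaternionic. The group of isometries commuting with $J$ is
$G(V)=O(V^J)\times Sp(V_-)$. Using $J$-invariant subspaces and labels in
$B(q,G(V))$, we obtain a $\Gamma$-space
\[
M^J_q(-;\U)\cong M^O_q(-;\U^J)\times M^{Sp}_q(-;\U_-),
\]
where the superscripts $O$ and $Sp$ indicate the group.

These spaces are closed under $\otimes_\C$, with the operator $J\otimes J$,
and the unit is $\C$ with complex conjugation. Take
$\U=(\R^\infty\otimes\C)\oplus\HH^\infty$ and a unit vector $e\in\U^J$. For
$n\geq1$ both eigenspaces of $\U^{\otimes n}$ are infinite dimensional, so
Lemma~\ref{stiefel} applies to each factor. The formulas of \S\ref{mult}
and the proof of Proposition~\ref{ring} now give a non-unital commutative
symmetric ring spectrum equivalent to the homotopy fiber of
$M^J_q(\Sph)\to M^J_1(\Sph)$. This fiber is $b(q,O)\times b(q,Sp)$, and
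Theorem~\ref{loop} identifies its infinite loop space.
\end{proof}

\end{document}
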